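\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pee}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\GPo}{G_{\mathrm{Po}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{The critical window for perfect matchings and Hamilton cycles in the KPKVB model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how perfect matchings and Hamilton cycles appear in the hyperbolic random graph of Krioukov et al. This graph has $n$ vertices and two parameters $\alpha,\nu>0$. Fountoulakis, Mitsche, M\"uller and Schepers showed that, for $\alpha<1/2$, both structures are absent when $\nu$ is small and present when $\nu$ is large.

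For $\alpha<1/4$ we find the limit law of the transition for perfect matchings. It takes place in a window of width $n^{-1/2}$, it has a Gaussian profile, and its centre approaches a critical value at rate $n^{-2\alpha}$. The only obstruction is that an outer annulus of width $O(\log\log n)$ leaves more vertices unmatched than there are vertices inside it. This description fails for every $\alpha\in(1/4,1/2)$, and the transition, which is of first order for $\alpha<1/4$, is not of first order for $\alpha>1/3$. For every $\alpha<1/2$ we also show that perfect matchings and Hamilton cycles each appear in a polynomially narrow window.
\end{abstract}

\section{Introduction}

A matching in a graph is \emph{near perfect} if it misses at most one vertex. A \emph{Hamilton cycle} is a cycle through every vertex.

In the classical random graph one knows not only when these structures appear, but also how their probability rises from zero to one. The limit laws were found by Erd\H{o}s and R\'enyi~\cite{ER} for matchings and by Koml\'os and Szemer\'edi~\cite{KS} for Hamilton cycles. Both are explained by a simple obstruction: the last thing to prevent the structure is a vertex of small degree. The same is true for random geometric graphs in the Euclidean plane~\cite{BBKMW,MPW}.

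This paper asks for the corresponding obstruction and limit law in the hyperbolic model of complex networks due to Krioukov, Papadopoulos, Kitsak, Vahdat and Bogu\~n\'a~\cite{KPKVB}. Here the answer has nothing to do with small degrees, and it depends on the parameters.

\subsection*{The KPKVB model}

Let $\alpha,\nu>0$ and $R=2\log(n/\nu)$. Choose $n$ independent points in a disk of radius $R$ in the hyperbolic plane of curvature $-1$. In polar coordinates each point has a uniform angle, and its radius is at most $r$ with probability
\begin{equation}\label{eq:radial}
\frac{\cosh\alpha r-1}{\cosh\alpha R-1}=\frac{\sinh^2(\alpha r/2)}{\sinh^2(\alpha R/2)}.
\end{equation}
The graph $G(n;\alpha,\nu)$ joins two points when their distance is at most $R$. We write a.a.s.\ for ``with probability tending to one as $n\to\infty$''.

For $\alpha>1/2$ the degrees follow a power law and a positive fraction of the vertices are isolated~\cite{GPP}. A giant component appears at $\alpha=1$~\cite{BFM,FM}, and the graph is a.a.s.\ connected for $\alpha<1/2$~\cite{BFMconn}. Spanning structures were studied by Fountoulakis, Mitsche, M\"uller and Schepers~\cite{FMMS}. They proved that for each $\alpha<1/2$ there are $0<\nu_0\le\nu_1<\infty$ such that a.a.s.\ there is no near perfect matching if $\nu<\nu_0$, and a.a.s.\ there is a Hamilton cycle if $\nu>\nu_1$. They conjectured that one can take $\nu_0=\nu_1$. As far as we know, the literature contains no information on the width or the shape of either transition.

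\subsection*{Our results}

Let $\df(G)$ be the number of vertices missed by a maximum matching of $G$. Let $\pc(G)$ be the least number of disjoint paths that cover the vertices of $G$. We write $\varphi$ for either parameter. By Lemma~\ref{lem:limit}, for $\alpha<1/2$ the ratio $\varphi(G(n;\alpha,\nu))/n$ converges in probability to a constant $\delta_\varphi(\nu)$, which is positive precisely on a bounded interval $(0,\nu_\varphi)$. We put $\nu_c=\nu_{\df}$.

Let $\Qcal$ be the property of having a near perfect matching, or that of having a Hamilton cycle. The probability of $\Qcal$ is nondecreasing in $\nu$ (Lemma~\ref{lem:mono}). We define $\nu_n(\Qcal)$ as the infimum of the $\nu$ for which it is at least $1/2$, and write $\nu_n$ in the case of matchings. Our main result is the following limit law, in which $\xi$ is a standard normal variable and $\Phi$ is its distribution function.

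\begin{thm}\label{thm:main}
For every $0<\alpha<1/4$ there are constants $\sigma>0$ and $0<\gamma\le\alpha/(1-\alpha)$ such that
\[
\nu_n=\nu_c+\bigl(2(\gamma^{-1}-1)\,\nu_c^{1+2\alpha}+o(1)\bigr)\,n^{-2\alpha}
\]
and the following holds. If $x\in\R$ is fixed and $G=G\bigl(n;\alpha,\nu_n(1+x/\sqrt n)\bigr)$, then
\[
\Pee(G\text{ has a near perfect matching})\to\Phi(\gamma x/\sigma),
\]
and $\df(G)/\sqrt n$ converges in distribution to $\max\{\sigma\xi-\gamma x,0\}$.
\end{thm}

The displacement of the window is much larger than its width. So for fixed $\nu$ there is a.a.s.\ a near perfect matching if $\nu>\nu_c$, and a.a.s.\ none if $\nu\le\nu_c$, the critical value included.

To describe the obstruction, give a vertex at radius $r$ the \emph{weight} $e^{(R-r)/2}$. Let $G_W$ be the subgraph induced by the vertices of weight at most $W$, that is, by the outer annulus of width $2\log W$. Let $N_W$ be the number of other vertices, and define the \emph{excess}
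\[
S_W=\varphi(G_W)-N_W .
\]
Adding a vertex lowers $\varphi$ by at most one, so $\varphi(G)\ge S_W$. A count of this kind, with $W$ constant, gives the lower bound in~\cite{FMMS}. It turns out to be exact for $\alpha<1/4$, and far from exact for $\alpha>1/4$.

\begin{thm}\label{thm:annulus}
\textup{(i)} Let $\alpha<1/4$ and $\varphi=\df$. There is $C>0$ such that, for $W=(\log n)^C$ and every $\nu=\nu(n)$ bounded away from $0$ and $\infty$, a.a.s.
\[
\df(G(n;\alpha,\nu))=\max\{S_W,\ n\bmod 2\}.
\]
\textup{(ii)} Let $1/4<\alpha<1/2$ and $\varphi\in\{\df,\pc\}$. There are $c>0$ and $\nu(n)\to\nu_\varphi$ such that a.a.s.\ $S_W<0$ for all $W\le n^c$, and yet $\varphi(G(n;\alpha,\nu(n)))\ge n^{0.9}$.
\end{thm}

The order of the transition also changes with $\alpha$.

\begin{thm}\label{thm:order}
\textup{(i)} If $\alpha<1/4$, then $\delta_{\df}(\nu)=(\gamma+o(1))(1-\nu/\nu_c)$ as $\nu\uparrow\nu_c$.

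\noindent\textup{(ii)} If $\alpha<1/2$ and $\varphi\in\{\df,\pc\}$, then $\delta_\varphi(\nu)\le(\nu_\varphi-\nu)^{4\alpha/(1+\alpha)-o(1)}$ as $\nu\uparrow\nu_\varphi$. In particular, $\delta_\varphi$ has derivative zero at $\nu_\varphi$ when $\alpha>1/3$.
\end{thm}

Our last result covers both properties in the whole range $\alpha<1/2$.

\begin{thm}\label{thm:poly}
Let $\alpha<1/2$ and $\kappa=\min\{\alpha,1-2\alpha\}/30$, and let $\Qcal$ be either property. Then a.a.s.\ $G(n;\alpha,\nu)$ has $\Qcal$ for $\nu=(1+n^{-\kappa})\nu_n(\Qcal)$, and a.a.s.\ it does not for $\nu=(1-n^{-\kappa})\nu_n(\Qcal)$.
\end{thm}

The value $1/4$ has a simple explanation. A sector with $\ell$ vertices contains about $\ell^{1-2\alpha}$ vertices that are adjacent to all of it, while the number of partners that it needs fluctuates by about $\ell^{1/2}$. This is a comparison in the spirit of Imry and Ma~\cite{IM}. Its closest rigorous relative is Lacoin's theorem~\cite{Lacoin} that a disordered pinning model with tails $\exp(-\ell^\zeta)$ has a first order transition for $\zeta>1/2$ and a rounded one for $\zeta<1/2$. Section~\ref{sec:large} adapts the idea of selecting favourable stretches from~\cite{GT,Lacoin}. One difference is that here the reach of a vertex depends on the weight of its partner, and this is why the bound in Theorem~\ref{thm:order}(ii) becomes superlinear only at $1/3$.

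We do not prove that $\nu_n(\Qcal)$ converges outside the setting of Theorem~\ref{thm:main}, and we do not determine the order of the transition for $1/4\le\alpha\le1/3$. The proof of Theorem~\ref{thm:main} uses a matroid that has no analogue for paths, but we expect the conclusion to persist.

\begin{conj}
For $\alpha<1/4$, Theorem~\ref{thm:main} also holds for Hamilton cycles, with $\pc$ in place of $\df$ and with other constants.
\end{conj}

\noindent\textbf{Outline of proof.}
We add the vertices in order of increasing weight. The main step is to show that, when $\alpha<1/4$, a vertex of large weight almost always enlarges the maximum matching. Cutting the circle dyadically, we find a scale at which a cut removes more deficiency than the fluctuations can account for. The matching matroid turns this into a local certificate that the new vertex can be used. This gives Theorem~\ref{thm:annulus}(i). It also shows that the excess is close to a sum of independent terms, which leads to Theorem~\ref{thm:main}. For $\alpha>1/4$ the fluctuations win, and we exploit them. Theorem~\ref{thm:poly} comes from a coupling of a graph conditioned on $\Qcal$ with an unconditioned graph whose $\nu$ is slightly larger.

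\section{Preliminaries}

From now on $0<\alpha<1/2$ is fixed and $\beta=2\alpha$. The parameter $\nu$ stays in a compact subset of $(0,\infty)$. The positive constants $c,C$ may depend on this set and on $\alpha$.

We use the following properties of $\varphi$. It is additive over components, and adding an edge does not increase it. Adding a vertex changes $\varphi$, and each $S_W$, by at most one. Hence $S_W$ is nondecreasing in $W$, and
\begin{equation}\label{eq:sandwich}
S_W\le\varphi(G)\le S_W+2N_W .
\end{equation}
A \emph{cover} is a matching if $\varphi=\df$, and a partition into paths if $\varphi=\pc$. Its \emph{pieces} are the unmatched vertices or the paths, respectively. The \emph{ends} of a path are its endpoints, and an unmatched vertex is its own end. Two pieces with adjacent ends can be \emph{joined}, which lowers the number of pieces.

\subsection{Probabilistic preliminaries}

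Take an infinite sequence of independent points distributed as above. Let $\GPo$ be the graph on the first $Z$ of them, where $Z$ is an independent Poisson variable of mean $n$. Since $\Pee(Z=n)=\Theta(n^{-1/2})$, a statement that fails for $\GPo$ with probability $o(n^{-1/2})$ holds a.a.s.\ for $G(n;\alpha,\nu)$.

Let $\Pcal$ be a Poisson process with finite intensity measure $\mu$, and let $N=|\Pcal|$. We use three standard formulas~\cite{LP}. The first is the Mecke formula, $\E\sum_{p\in\Pcal}g(p,\Pcal\setminus\{p\})=\int\E g(p,\Pcal)\,\mu(dp)$. Secondly, if $\mu$ depends affinely on a parameter $s$, with derivative $\dot\mu$, then
\begin{equation}\label{eq:russo}
\frac{d}{ds}\E F(\Pcal)=\int\E\bigl[F(\Pcal\cup\{p\})-F(\Pcal)\bigr]\,\dot\mu(dp).
\end{equation}
Thirdly, if $\mu$ is proportional to a parameter $\lambda$, then
\begin{equation}\label{eq:score}
\frac{d}{d\lambda}\E F=\Cov(F,N)/\lambda .
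\end{equation}
We apply these only to functions $F$ that change by a bounded amount when a point is added.

\begin{lemma}[Concentration]\label{lem:conc}
If adding a point changes $F$ by at most $2$ and $\Lambda=\E N$, then $\Var F\le4\Lambda$ and $\Pee(|F-\E F|\ge t)\le C\exp(-ct^2/(\Lambda+t))$.
\end{lemma}

\begin{proof}
The first bound is the Poincar\'e inequality~\cite{LP}. For the second, apply the bounded differences inequality conditionally on $N$. Then use Chernoff's bound for $N$ and the fact that $\E(F\mid N=m)$ is $2$-Lipschitz in $m$.
\end{proof}

\subsection{Geometric preliminaries}

Put $M=e^{R/2}=n/\nu$. A point with polar coordinates $(r,\theta)$ has weight $w=e^{(R-r)/2}\in[1,M]$. We give it the \emph{position} $M\theta/2$ on a circle of length $\pi M$. By the hyperbolic law of cosines, two points at angular distance $\theta$ are adjacent if and only if
\begin{equation}\label{eq:adj}
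\sin^2\frac\theta2\le\frac{\cosh R-\cosh(r-r')}{2\sinh r\,\sinh r'}
=\frac{w^2w'^2}{M^2}\cdot\frac{1-(w/w'M)^2}{1-(w/M)^4}\cdot\frac{1-(w'/wM)^2}{1-(w'/M)^4}.
\end{equation}

\begin{lemma}[Adjacency]\label{lem:adj}
Consider two points with weights $w,w'$ whose positions are at distance $d$.
\begin{enumerate}
\item[\textup{(i)}] If they are adjacent, they remain so when $d$ decreases or a weight increases.
\item[\textup{(ii)}] They are adjacent if $d\le ww'/2$, and are not adjacent if $d>4ww'$.
\item[\textup{(iii)}] If $w,w'\le W\le n^{1/10}$, they are adjacent if and only if $d\le ww'(1+O(W^4/n^2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity in $d$ is clear. The ball of radius $R$ around a point of the disk is convex and contains the origin, which gives monotonicity in the weights. Each of the last two factors in~\eqref{eq:adj} is at least $1/2$, and is at most $16/15$ if $w,w'\le M/2$. As $\theta/2=d/M$ and $d\le\pi M/2$, this gives (ii). Part (iii) follows by expanding~\eqref{eq:adj}.
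\end{proof}

We call the value of~\eqref{eq:radial} at the radius of a point its \emph{quantile}. A coupling like the next one appears in~\cite{BFM}.

\begin{lemma}[Monotonicity]\label{lem:mono}
If $\nu<\nu'<n$, then the graphs can be coupled so that $G(n;\alpha,\nu)\subseteq G(n;\alpha,\nu')$.
\end{lemma}

\begin{proof}
Use the same angles and quantiles, and write $R'=tR$ with $0<t<1$. For $y<Y$ the ratio $\sinh(ty)/\sinh(tY)$ decreases in $t$. So each radius $r$ becomes a radius $r'\le tr$. The distance between two geodesics is a convex function, so multiplying both radii by $t$ takes a distance of at most $R$ to one of at most $tR$. Now apply Lemma~\ref{lem:adj}(i).
\end{proof}

\subsection{A model on the line}

Let $\mu_0$ be the law on $(1,\infty)$ with $\mu_0(w>W)=W^{-\beta}$. For $0\le q\le1/2$ define the probability measure
\[
\mu_q(dw)=(1-q)^{-2}\,(1-q^2w^{2\beta})^+\,\mu_0(dw).
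\]
By~\eqref{eq:radial}, the weights in the KPKVB model have law $\mu_q$ with $q=M^{-\beta}$. The density $(1-q^2w^{2\beta})^+$ is monotone in $q$ and has integral $(1-q)^2$, so $\mu_q$ is Lipschitz in $q$ in total variation.

The \emph{line model} with parameters $(\lambda,q)$ has as its vertices a Poisson process of intensity $\lambda\,dx\,\mu_q(dw)$ on $\R\times(1,\infty)$. Two vertices are adjacent if $|x-x'|\le ww'$. For $q=0$ this is the limit model of~\cite{FM} in other coordinates. Given an interval $I$, let $G(I)$ be the graph on the vertices with position in $I$, and let $N(I)$ be their number. We define $G_W(I)$, $N_W(I)$ and $S_W(I)$ accordingly.

Suppose that $I$ is split into intervals $I_1$ and $I_2$. Let $B$ be the number of vertices of $I_1$ within distance $W^2$ of $I_2$. Deleting them separates the two parts of $G_W(I)$, so
\begin{equation}\label{eq:cut}
0\le S_W(I_1)+S_W(I_2)-S_W(I)\le2B .
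\end{equation}
Here $B$ is Poisson with mean at most $\lambda W^2$. By subadditivity there is a number $h_W(\lambda,q)$ with
\begin{equation}\label{eq:h}
0\le\E S_W(I)-|I|\,h_W(\lambda,q)\le2\lambda W^2\qquad\text{for all }I.
\end{equation}
Let $f_W(\lambda,q)=h_W(\lambda,q)+\lambda\mu_q(w>W)\ge0$. This is the limit of $\E\varphi(G_W(I))/|I|$ as $|I|\to\infty$. Adding a vertex has a bounded effect, so $h_W$ and $f_W$ are continuous in $W$, and are Lipschitz in $(\lambda,q)$ uniformly in $W$. We omit $q$ when it is zero.

As $W\to\infty$, $h_W(\lambda)$ increases to a limit $h_\infty(\lambda)\ge0$. By~\eqref{eq:sandwich},
\begin{equation}\label{eq:hinf}
0\le h_\infty(\lambda)-h_W(\lambda)\le2\lambda W^{-\beta}.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $\lambda=\nu/\pi$, $q=M^{-\beta}$ and $I_n=[0,\pi M]$.
\begin{enumerate}
\item[\textup{(i)}] $\GPo$ and $G(I_n)$ can be built on the same vertices so that $\E|S_W-S_W(I_n)|=O(W^2)$ for $W\le n^{1/10}$. For such $W$, in $G(n;\alpha,\nu)$ we have $S_W=nh_W(\lambda,q)/\lambda+O_{\Pee}(\sqrt n)$.
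\item[\textup{(ii)}] For fixed $\nu$, $\varphi(G(n;\alpha,\nu))/n$ converges in probability to $\delta_\varphi(\nu)=h_\infty(\lambda)/\lambda$. There is $\nu_\varphi\in(0,\infty)$ such that $\delta_\varphi(\nu)>0$ if and only if $\nu<\nu_\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two vertex sets have the same law. By Lemma~\ref{lem:adj}(iii), the graphs on the weights up to $W$ differ only in the edges across position $0$ and in $O(W^6/n)$ further pairs on average. Deleting $O(W^2)$ vertices on average therefore makes them equal. The rest of (i) follows from~\eqref{eq:h}, Lemma~\ref{lem:conc} and $Z-n=O_{\Pee}(\sqrt n)$.

The convergence in (ii) follows from (i) and~\eqref{eq:sandwich}. The function $\delta_\varphi$ is continuous, and it is nonincreasing by Lemma~\ref{lem:mono}. It vanishes for large $\nu$ by the theorem of~\cite{FMMS} quoted above. For $W^\beta=3$, counting the isolated vertices of $G_W$ gives $h_W(\lambda)\ge\lambda(\frac23e^{-2\lambda W^2}-\frac13)$, which is positive for small $\lambda$.
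\end{proof}

We write $\lambda_c=\nu_\varphi/\pi$. Thus $h_\infty(\lambda_c)=0$ and $h_W(\lambda_c)\le0$ for all $W$. Below, $\lambda$ lies in a fixed interval $[\lambda_0,\lambda_1]$ that has $\lambda_c$ in its interior. We take $\lambda_0$ so small that $h_W(\lambda_0)\ge\lambda_0/4$ whenever $W^\beta\ge3$.

\section{The outer annulus decides for $\alpha<1/4$}\label{sec:annulus}

In this section and the next, $\alpha<1/4$ and $\varphi=\df$. We define $\eta>0$ by $\beta=1/2-4\eta$, and put
\[
u=(\log n)^{2/\eta}.
\]
We let $W_0$ be a sufficiently large constant. Theorem~\ref{thm:annulus}(i) will follow from this statement.

\begin{thm}\label{thm:poisson}
If $\E S_u\ge-2n^{1/2+\eta}$ in $\GPo$, then $\df(\GPo)=\max\{S_u,\,Z\bmod2\}$ with probability $1-o(n^{-1/2})$.
\end{thm}

\subsection{Wasted vertices}

Adding a vertex to a graph lowers the deficiency by one if some maximum matching misses a neighbour of the new vertex. Otherwise it raises the deficiency by one. Call a vertex \emph{wasted} if adding it to the graph on all lighter vertices raises the deficiency. For $W<W'$ we then have
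\begin{equation}\label{eq:waste}
S_{W'}-S_W=2\,\#\{\text{wasted vertices with weight in }(W,W']\}.
\end{equation}

The sets of vertices that can be covered by a matching are the independent sets of a matroid~\cite{EF}. Its bases are the vertex sets of maximum matchings. The nullity $\nul(T)$ of a set $T$ in this matroid is the least number of vertices of $T$ that a matching misses. Deleting an element that lies in every base does not change the nullity of any set. Consequently,
\begin{equation}\label{eq:coloop}
\text{if }\nul(T\setminus B)<\nul(T),\text{ then some maximum matching misses a vertex of }B.
\end{equation}

\begin{lemma}[Heavy vertices are rarely wasted]\label{lem:key}
Let $W\ge W_0$. An added vertex of weight $W$ at a given position $z$ is wasted with probability at most $e^{-W^\eta}$ in each of the following cases.
\begin{enumerate}
\item[\textup{(a)}] The graph is $\GPo$, $W\le M$, and $\E\df(G_W)\ge\pi M\,W^{-1/2+2\eta}$.
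\item[\textup{(b)}] The graph is $G(I)$ in the line model, $f_W(\lambda,q)\ge W^{-1/2+2\eta}$, and $z\in I$ is at distance at least $W^3$ from both ends of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the matroid of $G_W$ or $G_W(I)$. Let $B_y$ be the set of vertices that would be adjacent to a vertex of weight $W$ at position $y$. For an arc or interval $J$ with ends $y,y'$, let $T(J)$ be the set of vertices in $J$ that are not in $B_y\cup B_{y'}$.

If a vertex in $J$ has a neighbour outside $J$, then a shortest arc between them passes through $y$ or $y'$. By Lemma~\ref{lem:adj}(i), or by the definition of the line model, that vertex is in $B_y\cup B_{y'}$. So all neighbours of $T(J)$ lie in $J$, and $X(J):=\nul(T(J))$ depends only on the vertices in $J$. Adding a vertex changes $X(J)$ by at most one. Put $m(\ell)=\E X(J)$ for $|J|=\ell$. If $\ell\le W$, then $T(J)$ is empty and $m(\ell)=0$.

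Let $z$ be the midpoint of $J$, and let $J_1,J_2$ be the two halves. By the same monotonicity, $T(J)\setminus B_z=T(J_1)\cup T(J_2)$. These two sets have their neighbours in different halves, so
\[
\Delta(J):=X(J)-X(J_1)-X(J_2)=\nul(T(J))-\nul(T(J)\setminus B_z).
\]
By~\eqref{eq:coloop}, if $\Delta(J)>0$ then a vertex of weight $W$ at $z$ is not wasted. Suppose that
\begin{equation}\label{eq:gain}
m(\ell)-2m(\ell/2)>\ell^{1/2+\eta}
\end{equation}
for some $\ell>W$, with $\ell\le\pi M$ in case (a) and $\ell\le W^3$ in case (b). Take $J$ of length $\ell$ centred at $z$. By Lemma~\ref{lem:conc}, $\Pee(\Delta(J)=0)\le Ce^{-c\ell^{2\eta}}\le e^{-W^\eta}$, and we are done.

Let $L=\pi M$ in case (a) and $L=W^3$ in case (b). If~\eqref{eq:gain} fails for all the lengths $\ell=L/2^j>W$, then
\begin{equation}\label{eq:telescope}
\frac{m(L)}{L}=\sum_{\ell=L/2^j>W}\frac{m(\ell)-2m(\ell/2)}{\ell}\le CW^{-1/2+\eta}.
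\end{equation}
In case (b), every vertex of $G_W(J)$ outside $T(J)$ is within $W^2$ of an end of $J$. Hence $m(L)\ge Lf_W-2\lambda W^2\ge\frac12LW^{-1/2+2\eta}$, which contradicts~\eqref{eq:telescope}.

In case (a), let $V$ be the vertex set of $G_W$. Then $m(L)=\E\nul(V\setminus B_z)$ and $\nul(V)=\df(G_W)$. So the hypothesis and~\eqref{eq:telescope} give
\[
\E\bigl[\nul(V)-\nul(V\setminus B_z)\bigr]\ge\tfrac12LW^{-1/2+2\eta}>L^{1/2+\eta}.
\]
We conclude as before, using~\eqref{eq:coloop} with $T=V$.
\end{proof}

We next verify the hypothesis of (b) up to and including the critical point. The induction runs from large weights to small ones.

\begin{lemma}\label{lem:down}
For all $\lambda\in[\lambda_0,\lambda_c]$ and $W\ge W_0$,
\[
h_\infty(\lambda)-h_W(\lambda)\le2\lambda e^{-W^\eta}\qquad\text{and}\qquad f_W(\lambda)\ge\tfrac12\lambda W^{-\beta}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $\lambda<\lambda_c$. Then $f_W\to h_\infty>0$. So there is a least $W_1\ge W_0$ such that $f_W\ge W^{-1/2+2\eta}$ for all $W\ge W_1$. For $W\ge W_1$, the first inequality follows from Lemma~\ref{lem:key}(b), \eqref{eq:waste} and the Mecke formula. It gives
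\[
f_W=h_W+\lambda W^{-\beta}\ge\lambda W^{-\beta}-2\lambda e^{-W^\eta}\ge\tfrac12\lambda W^{-1/2+4\eta}>W^{-1/2+2\eta}.
\]
The last inequality is strict and $f_W$ is continuous in $W$, so $W_1=W_0$.
\end{proof}

\subsection{Deriving Theorem~\ref{thm:annulus}(i)}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $\rho=n^{-\eta/2}$ and $W^*=Me^{-\rho/2}$. Call a vertex \emph{central} if its radius is less than $\rho$, that is, if its weight exceeds $W^*$. By~\eqref{eq:radial}, $\E N_{W^*}=\Theta(\rho^2n^{1-\beta})=\Theta(n^{1/2+3\eta})$. For $u\le W\le W^*$ it follows that
\[
\E\df(G_W)=\E S_W+\E N_W\ge\E S_u+\E N_W\ge\tfrac12\E N_W .
\]
The right-hand side is at least $cnW^{-\beta}$ if $W\le M/2$, and at least $cn^{1/2+3\eta}$ otherwise. In both cases Lemma~\ref{lem:key}(a) applies. So the expected number of wasted vertices with weight in $(u,W^*]$ is at most $ne^{-u^\eta}=ne^{-\log^2n}$. By~\eqref{eq:waste}, $S_{W^*}=S_u$ with probability $1-o(n^{-1/2})$.

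The central vertices form a clique. They are adjacent to all vertices except possibly those of radius greater than $R-\rho$, which we call \emph{extreme}. Each vertex is extreme with probability $O(\rho)$. Divide the circle into arcs of equal length $\ell=\Theta(\log^6n)$. With probability $1-o(n^{-1/2})$, every arc contains at most $\log^2n$ extreme vertices and at least $\log^2n$ vertices with weight in $[2\ell,4\ell]$. The latter are adjacent to the whole arc by Lemma~\ref{lem:adj}(ii). So the extreme vertices are covered by a matching of $G_{W^*}$, and hence, by the matroid property, by a maximum matching of $G_{W^*}$.

Match as many as possible of the vertices missed by this matching to central vertices. Then pair up the remaining central vertices. This leaves $\max\{S_{W^*},Z\bmod2\}$ vertices unmatched, which is optimal by~\eqref{eq:sandwich} and parity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:annulus}(i)]
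We take $W=u$, and may assume that $\nu\ge\pi\lambda_0$. Put
\[
\bar h(\nu)=h_u\bigl(\nu/\pi,(\nu/n)^\beta\bigr),\qquad H(\nu)=\pi n\bar h(\nu)/\nu .
\]
By Lemma~\ref{lem:limit}(i) and~\eqref{eq:h}, $\E S_u=H(\nu)+O(u^2)$ in $\GPo$. If $H(\nu)\ge-n^{1/2+\eta}$, then Theorem~\ref{thm:poisson} gives the claim.

Otherwise, since $H$ is continuous and $H(\pi\lambda_0)>0$, there is $\nu'\in[\pi\lambda_0,\nu]$ with $H(\nu')=-n^{1/2+\eta}$. At $\nu'$ the claim holds, and a.a.s.\ $S_u<0$. So $G(n;\alpha,\nu')$ a.a.s.\ has a near perfect matching, and by Lemma~\ref{lem:mono} so does $G(n;\alpha,\nu)$. For a graph with a near perfect matching the claim follows from~\eqref{eq:sandwich}.
\end{proof}

\section{The Gaussian window for $\alpha<1/4$}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:order}(i). We write $\sd$ for the standard deviation.

\subsection{A central limit theorem for the excess}

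\begin{lemma}[Cutting into blocks]\label{lem:blocks}
If $I$ is partitioned into intervals $I_1,\dots,I_k$, then
\[
\sd\Bigl(S_W(I)-\sum_iS_W(I_i)\Bigr)\le CW^2\sqrt k .
\]
\end{lemma}

\begin{proof}
Merge neighbouring intervals in pairs, round by round, until only $I$ is left. In round $j$ there are at most $k/2^{j-1}$ merges. Their errors are independent, and each has second moment $O(W^4)$ by~\eqref{eq:cut}. Now sum the standard deviations over the rounds.
\end{proof}

\begin{lemma}[Changing the level]\label{lem:levels}
Let $W_0\le W\le W'$ and $|I|\ge W'^{10}$. Suppose that $f_w(\lambda,q)\ge w^{-1/2+2\eta}$ for all $w\in[W,W']$. Then $\sd(S_{W'}(I)-S_W(I))\le C\sqrt{|I|}\,W^{-2}$.
\end{lemma}

\begin{proof}
By summing over dyadic levels, it is enough to treat $W'\le2W$. Cut $I$ into $k$ intervals $I_i$ with lengths in $[W^{10},2W^{10}]$. By~\eqref{eq:waste}, $S_{W'}(I_i)-S_W(I_i)$ counts wasted vertices of $G(I_i)$. The number of vertices within $8W^3$ of the ends of $I_i$ has second moment $O(W^6)$. By Lemma~\ref{lem:key}(b), with probability $1-O(W^{10}e^{-W^\eta})$ no other vertex contributes. So these independent differences have second moments $O(W^6)$. Applying Lemma~\ref{lem:blocks} at both levels gives the bound $CW^3\sqrt k\le C\sqrt{|I|}\,W^{-2}$.
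\end{proof}

Call a sequence $(\lambda_j,q_j,u_j)$ \emph{admissible} if $\lambda_j\to\lambda_c$, $q_j\to0$, $u_j\to\infty$, and $f_W(\lambda_j,q_j)\ge W^{-1/2+2\eta}$ for all $W\in[W_0,u_j]$. By Lemma~\ref{lem:down}, the last condition holds if $q_j=0$ and $\lambda_j\in[\lambda_0,\lambda_c]$. By the Lipschitz property of $f_W$, it also holds for large $j$ if $|\lambda_j-\lambda_c|+q_j=o(u_j^{-\beta})$.

\begin{lemma}\label{lem:clt}
There are $\gamma\in\R$ and $\sigma\ge0$ with the following property. For every admissible sequence and all intervals with $|I_j|\ge u_j^{10}$, the vector $(S_{u_j}(I_j),N(I_j))$, centred and divided by $\sqrt{\lambda_j|I_j|}$, converges in distribution and in covariance to
\[
(\sigma\xi-\gamma\xi',\ \xi'),
\]
where $\xi,\xi'$ are independent standard normal variables.
\end{lemma}

\begin{proof}
Fix $W\ge W_0$ and an interval $J$ of length $W^{10}$. Let $\Sigma_W$ be the covariance matrix of $(S_W(J),N(J))/\sqrt{\lambda_c|J|}$ for the parameters $(\lambda_c,0)$. It is bounded in $W$ by Lemma~\ref{lem:conc}.

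By Lemmas~\ref{lem:blocks} and~\ref{lem:levels}, our vector is a normalised sum of $\lfloor|I_j|/|J|\rfloor$ independent centred copies of $(S_W(J),N(J))$, plus an error of $L^2$ norm $O(W^{-2})+o(1)$. As $j\to\infty$, the law of a summand converges in total variation to its law at $(\lambda_c,0)$, and its moments stay bounded. So the normalised sum converges in distribution and in covariance to a centred normal vector with covariance $\Sigma_W$.

It follows that $\Sigma_W-\Sigma_{W'}=O(W^{-2})$ for $W'>W$. Hence $\Sigma_W$ has a limit $\Sigma$, and letting $W\to\infty$ gives convergence to a normal vector with covariance $\Sigma$. Since $\Sigma_{22}=1$, this vector has the stated form.
\end{proof}

By~\eqref{eq:score}, the derivative of $\E S_{u_j}(I_j)/|I_j|$ with respect to $\lambda$ tends to $-\gamma$ along admissible sequences. Apply the mean value theorem, with $I_j$ so long that the error in~\eqref{eq:h} is negligible. We obtain
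\begin{equation}\label{eq:slope}
h_{u_j}(\lambda'_j,q_j)-h_{u_j}(\lambda_j,q_j)=-(\gamma+o(1))(\lambda_j'-\lambda_j),
\end{equation}
provided that every choice of values between $\lambda_j$ and $\lambda'_j$ gives an admissible sequence. Take $q_j=0$, $\lambda_j'=\lambda_c$ and $\lambda_j\uparrow\lambda_c$, and let $u_j$ grow fast enough. By~\eqref{eq:hinf},
\begin{equation}\label{eq:linear}
h_\infty(\lambda)=(\gamma+o(1))(\lambda_c-\lambda)\qquad\text{as }\lambda\uparrow\lambda_c .
\end{equation}
This is Theorem~\ref{thm:order}(i).

\subsection{The constants are not degenerate}

For $q=0$ the line model has a scaling symmetry: the map $(x,w)\mapsto(x/b^2,w/b)$ preserves adjacency.

\begin{lemma}\label{lem:const}
We have $0<\gamma\le\alpha/(1-\alpha)$ and $\sigma>0$.
\end{lemma}

\begin{proof}
\emph{The upper bound on $\gamma$.} Given $\lambda<\lambda_c$, define $b>1$ by $\lambda b^{2-\beta}=\lambda_c$. Deleting the vertices of weight at most $b$ and rescaling gives the model at $\lambda_c$. Hence $h_\infty(\lambda)\le b^{-2}h_\infty(\lambda_c)+\lambda(1-b^{-\beta})=\lambda(1-b^{-\beta})$. By~\eqref{eq:linear}, $\gamma\le\beta/(2-\beta)=\alpha/(1-\alpha)$.

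\emph{The lower bound on $\gamma$.} Fix a large $W$. For $\lambda<\lambda_c$ close to $\lambda_c$, now define $b$ by $\lambda b^2=\lambda_c$, and put $p=1-b^{-\beta}$. Let $\mu^-$ and $\mu^+$ be $\mu_0$ conditioned on $w\le b$ and on $w>b$. For $s\in[0,1]$, consider the process of intensity $\lambda$ on an interval $I$ whose weights have law $\mu_0+sp(\mu^+-\mu^-)$. At $s=1$ the weight law is $\mu^+$, and rescaling gives the model at $\lambda_c$.

Let $g(w)$ be the probability that adding a vertex of weight $w$, at a uniform position in $I$, raises $S_{bW}(I)$. The function $g$ is nonincreasing and vanishes for $w>bW$. Also $\mu^+(w>bW)=W^{-\beta}$. By~\eqref{eq:russo},
\[
\frac{d}{ds}\E S_{bW}(I)=2\lambda|I|p\Bigl(\int g\,d\mu^+-\int g\,d\mu^-\Bigr)\le-2\lambda|I|p\,W^{-\beta}g(b).
\]
Removing a vertex that is missed by a maximum matching lowers the deficiency. So the Mecke formula gives $\E\df(G_{bW}(I))\le\lambda|I|(p+g(b))$. The left-hand side is at least $|I|(f_W(\lambda)-O(p))$. By Lemma~\ref{lem:down}, $g(b)\ge W^{-\beta}/4$ once $p$ is small. Integrating over $s$ and letting $|I|\to\infty$, we find that
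\[
h_W(\lambda_c)\le b^{-2}h_W(\lambda_c)\le h_{bW}(\lambda)-\tfrac12\lambda pW^{-2\beta}.
\]
The first inequality holds because $h_W(\lambda_c)\le0$. Lemmas~\ref{lem:key}(b) and~\ref{lem:down} give $h_{bW}(\lambda)\le h_W(\lambda)+2\lambda pe^{-W^\eta}$. Since $p\sim\alpha(1-\lambda/\lambda_c)$, we conclude that
\[
h_W(\lambda)-h_W(\lambda_c)\ge cW^{-2\beta}(\lambda_c-\lambda).
\]
On the other hand, by~\eqref{eq:score}, Lemma~\ref{lem:levels} and the Cauchy--Schwarz inequality, $h_\infty-h_W$ is $CW^{-2}$-Lipschitz on $[\lambda_0,\lambda_c]$. So~\eqref{eq:linear} gives $\gamma\ge cW^{-2\beta}-CW^{-2}$, which is positive for large $W$.

\emph{The lower bound on $\sigma$.} Along an admissible sequence, $\sigma$ is the limit of the standard deviation of $(S_{u_j}(I_j)+\gamma N(I_j))/\sqrt{\lambda_j|I_j|}$. For fixed $W$, the variable $S_W(I_j)+\gamma N(I_j)$ is the sum of $-(1-\gamma)N_W(I_j)$ and an independent term. By Lemma~\ref{lem:levels}, $\sigma\ge(1-\gamma)W^{-\beta/2}-CW^{-2}$. This is positive for large $W$ because $\gamma<1$.
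\end{proof}

\subsection{Deriving Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $u$ is polylogarithmic and that $\bar h(\nu)=h_u(\nu/\pi,(\nu/n)^\beta)$. All parameters used below satisfy $|\lambda-\lambda_c|+q=O(n^{-\beta})$, so they are admissible with level $u$. Changing $\nu$ to $\nu'$ changes $(\nu/n)^\beta$ by $o(|\nu'-\nu|)$. By~\eqref{eq:slope} and the Lipschitz property of $h_u$,
\begin{equation}\label{eq:barslope}
\bar h(\nu')-\bar h(\nu)=-(\gamma+o(1))(\nu'-\nu)/\pi\qquad\text{for }\nu,\nu'=\nu_c+O(n^{-\beta}).
\end{equation}

We first locate the zero of $\bar h$. Let $q=(\nu_c/n)^\beta$ and $\lambda^*=\lambda_c(1-q)^{-2}$. The measure $\lambda^*\mu_0$ exceeds $\lambda_c\mu_q$ by $\lambda^*\min\{1,q^2w^{2\beta}\}\mu_0(dw)$. This has total mass $\lambda^*-\lambda_c=(2+o(1))q\lambda_c$, of which only $O(q^2u^{2\beta})=o(q)$ lies on weights up to $u$. Each vertex of weight above $u$ contributes exactly $-1$ to $S_u$. Hence
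\[
\bar h(\nu_c)=h_u(\lambda^*)+(2+o(1))q\lambda_c .
\]
By Lemma~\ref{lem:down}, $h_u(\lambda_c)=o(q)$. So~\eqref{eq:slope} gives $h_u(\lambda^*)=-(2\gamma+o(1))q\lambda_c$, and therefore $\bar h(\nu_c)=(2(1-\gamma)+o(1))q\lambda_c$. By~\eqref{eq:barslope} and continuity, $\bar h$ vanishes at a point
\[
\tilde\nu_n=\nu_c+\bigl(2(\gamma^{-1}-1)+o(1)\bigr)\,q\,\nu_c .
\]

Now let $\nu=\tilde\nu_n(1+x_n/\sqrt n)$ with $x_n\to x$. By~\eqref{eq:barslope}, in $\GPo$ we have $\E S_u=\pi n\bar h(\nu)/\nu+O(u^2)=-(\gamma x+o(1))\sqrt n$. Lemmas~\ref{lem:limit}(i) and~\ref{lem:clt} show that
\[
(S_u,\,Z-n)/\sqrt n\ \to\ (\sigma\xi-\gamma\xi'-\gamma x,\ \xi')\qquad\text{in distribution}.
\]
Condition on $|Z-n|\le\eps\sqrt n$. This does not affect the law of the first $n$ points, and their excess is then within $\eps\sqrt n$ of the excess of $\GPo$. Letting $n\to\infty$ and then $\eps\to0$, we see that in $G(n;\alpha,\nu)$ the ratio $S_u/\sqrt n$ converges in distribution to $\sigma\xi-\gamma x$.

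By Theorem~\ref{thm:annulus}(i), a.a.s.\ $\df(G)=\max\{S_u,n\bmod2\}$. As $\sigma>0$, both limit statements follow with $\tilde\nu_n$ in place of $\nu_n$. As $\gamma>0$, they show that $\nu_n=\tilde\nu_n+o(n^{-1/2})$, and this completes the proof.
\end{proof}

\section{The transition for larger $\alpha$}\label{sec:large}

Here $\varphi$ is either parameter, and the line model always has $q=0$.

\subsection{The outer annulus does not decide for $\alpha>1/4$}

\begin{lemma}[Selecting favourable blocks]\label{lem:select}
Let $1/2<\beta<1$ and let $W$ be large. Put $L=W^{4/(2\beta-1)}$ and $t=1/(W\sqrt L)$. If $h_W(\lambda)\ge-t$, then $h_L(\lambda)\ge t$.
\end{lemma}

\begin{proof}
Let $I$ be the union of consecutive intervals $I_1,\dots,I_k$ of length $L$. Call $I_i$ \emph{good} if $S_W(I_i)>0$. Let $B_i$ be the set of vertices outside $I_i$ that have some weight $w\le L$ and lie within distance $Ww$ of $I_i$. Then
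\[
\E|B_i|\le2\lambda W\int_1^Lw\,\mu_0(dw)\le CWL^{1-\beta}=C\sqrt L/W .
\]
From $G_L(I)$ delete all the sets $B_i$, and also all vertices of weight above $W$ in good intervals. For good $I_i$, what remains of $G_W(I_i)$ is a union of components. Therefore
\[
\varphi(G_L(I))\ge\sum_iS_W(I_i)^+-2\sum_i|B_i| .
\]
Taking expectations and letting $k\to\infty$ gives $Lh_L\ge\E S_W(I_1)^+-C\sqrt L/W$.

The Poisson variable $N_W(I_1)$ has mean $\lambda LW^{-\beta}$ and is independent of $G_W(I_1)$. Also $\E S_W(I_1)\ge-Lt$ by~\eqref{eq:h}. Jensen's inequality, applied conditionally on $N_W(I_1)$, gives
\[
\E S_W(I_1)^+\ge\E\bigl(\E N_W(I_1)-N_W(I_1)\bigr)^+-Lt\ge c\sqrt L\,W^{-\beta/2}-\sqrt L/W .
\]
For large $W$ we obtain $Lh_L\ge\sqrt L/W=Lt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:annulus}(ii)]
Choose $W=n^c$ so that $L=n^{1/10}$ in Lemma~\ref{lem:select}. Then $t\ge n^{-3/40}$. Since $h_L(\lambda_c)\le0$, the lemma shows that $h_W(\lambda_c)<-t$. As $h_W(\lambda_0)>0$, there is $\lambda(n)\in[\lambda_0,\lambda_c]$ with $h_W(\lambda(n))=-t$, and then $h_L(\lambda(n))\ge t$. By~\eqref{eq:hinf}, $h_\infty(\lambda(n))\to0$, so $\lambda(n)\to\lambda_c$.

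Take $\nu(n)=\pi\lambda(n)$. Here $M^{-\beta}=o(n^{-1/2})$. So Lemma~\ref{lem:limit}(i) shows that a.a.s.\ $S_W<0$ and $S_L\ge n^{0.9}$. The claim follows from~\eqref{eq:sandwich} and the monotonicity of the excess.
\end{proof}

\subsection{The transition is not of first order for $\alpha>1/3$}

\begin{lemma}[A critical block]\label{lem:critblock}
At $\lambda=\lambda_c$ we have $\E\varphi(G([0,L]))\le CL^{1-2\beta/(2+\beta)}$ for all $L\ge1$.
\end{lemma}

\begin{proof}
Put $W=L^{2/(2+\beta)}$ and $a=W^{\beta/2}=L/W$. Take an optimal cover of $G_W([0,kL])$. Since $h_W(\lambda_c)\le0$, it has on average at most $kL(\lambda_cW^{-\beta}+o(1))$ pieces as $k\to\infty$. Cut $[0,kL]$ into $k$ blocks of length $L$, and remove the edges of the cover between different blocks.

Suppose that a vertex of weight at most $a$ becomes a new end in a block. Then it was joined in the cover to a vertex outside the block, of some weight $w\le W$ and within distance $aw$ of the block. The expected number of such outside vertices is at most $CaW^{1-\beta}$ per block, and each has at most two edges in the cover.

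Divide each block into $\lceil L/a^2\rceil$ cells of length at most $a^2$. Vertices of weight above $a$ in the same cell are adjacent. So we can join pieces until, in each cell, at most one piece has an end of weight above $a$. Every other piece has an end of weight at most $a$, and this is either an end of the original cover or a new end. Letting $k\to\infty$, we obtain
\[
\E\varphi(G_W([0,L]))\le2\lambda_cLW^{-\beta}+CaW^{1-\beta}+L/a^2+1\le CLW^{-\beta}.
\]
The vertices of weight above $W$ add at most $\lambda_cLW^{-\beta}$ on average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}(ii)]
Let $\lambda=\lambda_c-\eps$ and $L=\eps^{-2}$. Put $X=\varphi(G([0,L]))$ and $N=N([0,L])$, so that $0\le X\le N$. By~\eqref{eq:sandwich} and~\eqref{eq:h}, $h_\infty(\lambda)\le\E_\lambda X/L$.

On $[0,L]$, the process at $\lambda$ has density $Y=e^{\eps L}(1-\eps/\lambda_c)^N$ with respect to the process at $\lambda_c$. Since $\eps^2L=1$, the Poisson generating function gives $\E_{\lambda_c}(NY^p)\le C_pL$ for each fixed $p>1$. By H\"older's inequality,
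\[
\E_\lambda X=\E_{\lambda_c}(XY)\le(\E_{\lambda_c}X)^{1-1/p}\,(C_pL)^{1/p}.
\]
Lemma~\ref{lem:critblock} now gives $h_\infty(\lambda)\le C_p'\,\eps^{(1-1/p)\cdot4\beta/(2+\beta)}$. Here $p$ is arbitrary and $4\beta/(2+\beta)=4\alpha/(1+\alpha)$.
\end{proof}

\section{A polynomial window for all $\alpha<1/2$}

Let $\eps=n^{-\kappa}$, with $\kappa$ as in Theorem~\ref{thm:poly}, and let $\zeta=\eps^4$. Put $\nu'=\nu e^{\eps/2}$, so that the corresponding disk has radius $R'=R-\eps$.

\begin{thm}\label{thm:boost}
If $G(n;\alpha,\nu)$ has $\Qcal$ with probability at least $1/n$, then a.a.s.\ $G(n;\alpha,\nu')$ has $\Qcal$.
\end{thm}

This implies Theorem~\ref{thm:poly}. Indeed, $\nu_n(\Qcal)$ is bounded away from $0$ and $\infty$ by~\cite{FMMS} and Lemma~\ref{lem:mono}. Applying Theorem~\ref{thm:boost} at $\nu_n(\Qcal)e^{\eps/4}$ gives the first claim. If the second claim failed along a subsequence, then along it $\Qcal$ would hold a.a.s.\ at $(1-\eps)e^{\eps/2}\nu_n(\Qcal)<\nu_n(\Qcal)$, which is impossible.

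\subsection{Two lemmas}

The first lemma is a one-sided form of Marton's coupling~\cite{Marton}.

\begin{lemma}[One-sided coupling]\label{lem:marton}
Let $A\subseteq(0,1)^m$ have measure $|A|>0$. One can couple $X$, uniform on $A$, with $Y$, uniform on $(0,1)^m$, so that the expected number of indices $i$ with $Y_i>X_i+\zeta X_i(1-X_i)$ is at most $\zeta^{-1}\log(1/|A|)$.
\end{lemma}

\begin{proof}
Let $F_i$ be the distribution function of $X_i$ given $X_1,\dots,X_{i-1}$. Let $D_i$ be the relative entropy of this conditional law with respect to the uniform law. By the chain rule, $\sum_i\E D_i=\log(1/|A|)$. The variational formula for entropy gives, for every $p\in(0,1)$,
\[
\zeta F_i(p)\le D_i+\log\bigl(1+p(e^\zeta-1)\bigr)\le D_i+\zeta p+\zeta^2p(1-p).
\]
Let $Y_i$ be the fractional part of $F_i(X_i)-D_i/\zeta$. Given the past, $Y_i$ is uniform. Moreover $Y_i\le X_i+\zeta X_i(1-X_i)$ unless $F_i(X_i)<D_i/\zeta$, and this has conditional probability at most $D_i/\zeta$.
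\end{proof}

Let $a=\Theta(n^{-\beta})$ be the quantile of the radius $1/2$ in the disk of radius $R'$, and put $\tau=\alpha\eps a/4$.

\begin{lemma}[Slack]\label{lem:slack}
Take two adjacent points in the disk of radius $R$, with radii at least $\eps$, quantiles $U_1,U_2$ and angular distance $\theta$. Take also two points in the disk of radius $R'$, with angular distance at most $(1+4\zeta)\theta$ and quantiles
\begin{equation}\label{eq:quant}
U_i'\le(1+\zeta)U_i+\tau\,\mathbf 1\{(1+\zeta)U_i\ge a\}.
\end{equation}
If $n$ is large, then the second pair is at distance at most $R'$.
\end{lemma}

\begin{proof}
Let the radii of the first pair be $r_1\le r_2$. If $r_2<R/2$, we may raise it to $R/2$ without affecting the hypotheses. Put $y=R-r_2$. Whenever $r_2\ge R/3$, the right-hand side of~\eqref{eq:adj} equals $(1+O(n^{-2/3}))\psi(r_1,y)$, where
\[
\psi(r,y)=\frac{e^y-e^{-r}}{e^r-e^{-r}}=\frac1{1+e^r}\Bigl(1+\frac{e^y-1}{1-e^{-r}}\Bigr).
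\]
We have $\partial_r\log\psi\le-1/2$ and $0\le\partial_y\log\psi\le1/(1-e^{-r})$.

By~\eqref{eq:quant}, $U_1'\le e^{\alpha\eps/2}U_1$. So~\eqref{eq:radial} gives $\sinh^2(\alpha r_1'/2)\le e^{-\alpha\eps/2}\sinh^2(\alpha r_1/2)$. As $r_1\ge\eps$, it follows that $r_1'\le r_1-c\eps^2$. Since $U_2\ge cn^{-\alpha}$, we also have $U_2'\le(1+2\zeta)U_2$. At radii of at least $R/3$, the quantile of a point at distance $y$ from the boundary is $e^{-\alpha y}(1+O(n^{-2\alpha/3}))$. Hence $y':=R'-r_2'\ge y-C\zeta$.

By Lemma~\ref{lem:adj}(i) we may assume that $r_1'=r_1-c\eps^2$ and $y'=(y-C\zeta)^+$. Then
\[
\log\psi(r_1',y')-\log\psi(r_1,y)\ge c\eps^2/2-C\zeta/\eps\ge c\eps^2/3 .
\]
The left-hand side of~\eqref{eq:adj} grows by a factor of at most $(1+4\zeta)^2$, so the inequality is preserved.
\end{proof}

\subsection{Deriving Theorem~\ref{thm:boost}}

Let $G$ be $G(n;\alpha,\nu)$ conditioned on $\Qcal$, and let $G'=G(n;\alpha,\nu')$. Take $\varphi=\df$ for matchings and $\varphi=\pc$ for Hamilton cycles. Call a vertex of $G'$ a \emph{reserve} vertex if its quantile lies in $[a,a+\tau]$. We condition on the number $k$ of reserve vertices. A.a.s.\ $k\sim\tau n=\Theta(\eps n^{1-\beta})$.

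\emph{The coupling.} Up to rotation, independent uniform angles can be generated in cyclic order, with gaps proportional to independent exponential variables. So $G(n;\alpha,\nu)$ is a function of $2n$ independent uniform variables. For each vertex $i$, one of them, $X$, gives the gap $s_i=-\log(1-X)$ after $i$, and another gives the quantile of $i$. Apply Lemma~\ref{lem:marton} to the event $\Qcal$, and use $X$ to generate $G$.

We use the coordinates of $Y$ that belong to the first $n-k$ vertices to generate the non-reserve vertices of $G'$. The gaps $s_i'$ are obtained in the same way. For the quantiles we apply the increasing map that takes the uniform law on $(0,1)$ to the uniform law on $(0,1)\setminus[a,a+\tau]$. The reserve vertices are placed independently.

Call a coordinate \emph{exceptional} if it is counted in Lemma~\ref{lem:marton}. By Markov's inequality, a.a.s.\ there are at most $\zeta^{-2}$ of these. A quantile that is not exceptional satisfies~\eqref{eq:quant}. A gap that is not exceptional satisfies $s_i'\le(1+2\zeta)s_i$.

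We conditioned on an event of probability at least $1/n$. Chernoff's bound therefore shows that the following statements hold a.a.s.
\begin{itemize}
\item The sums $\sum_{i\le n}s_i$ and $\sum_{i\le n-k}s_i'$ are both $(1+o(\zeta))n$, and every $s'_i$ is at most $\log^2n$.
\item In $G$, every arc of length $\ell\ge\log^2n$ contains $\Theta(\ell)$ vertices.
\item In $G$, only $O(\eps^2n^{1-\beta})=o(k)$ vertices have radius less than $\eps$, and only $o(k)$ of the last $k$ vertices have weight above $k^{0.1}$.
\end{itemize}

\emph{Removing the last $k$ vertices.} These lie in an arc $J$ of length $O(k)$. Delete them from a near perfect matching or Hamilton cycle of $G$. Only $o(k)$ new ends arise from deleted vertices of weight above $k^{0.1}$. By Lemma~\ref{lem:adj}(ii), any other new end, of weight $w$ say, lies within $4k^{0.1}w$ of $J$. There are $O(k^{0.7})$ such ends with $w\le k^{0.6}$. Those with $w>k^{0.6}$ are pairwise adjacent, because $O(k)+4k^{0.1}(w+w')\le ww'/2$. So we can join pieces until at most one piece has an end of this last kind. We conclude that the subgraph of $G$ on the first $n-k$ vertices has $\varphi=o(k)$.

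\emph{Passing to $G'$.} Among the first $n-k$ vertices of $G$, discard those with radius less than $\eps$ and those with an exceptional quantile. Discard also those separated from an exceptional gap by gaps of total size at most $\zeta^{-4}$. In all we discard $o(k)+O(\zeta^{-6})=o(k)$ vertices, by the choice of $\kappa$.

Consider the shorter arc between two vertices that remain. If it contains an exceptional gap, then its gaps $s_i$ add up to at least $\zeta^{-4}$, whereas all exceptional gaps $s_i'$ together add up to at most $\zeta^{-3}$. So in every case the angular distance grows by a factor of at most $1+4\zeta$ from $G$ to $G'$. By Lemma~\ref{lem:slack}, every edge of $G$ between remaining vertices is an edge of $G'$. Hence the non-reserve vertices of $G'$ have a cover with $o(k)$ pieces.

\emph{Using the reserve.} The reserve vertices have radius at most $1$, so they form a clique. Divide the circle into $13$ equal arcs. By Lemma~\ref{lem:adj}(ii), a reserve vertex is adjacent to every vertex in its arc, and a.a.s.\ each arc contains at least $k/20$ reserve vertices. So we can attach a separate reserve vertex to every end of every piece, using two for a path that consists of one vertex. Inside the clique we now complete the matching, or link the paths and the unused reserve vertices into one cycle. Thus a.a.s.\ $G'$ has $\Qcal$. \qed

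\end{document}
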